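\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Hom}{\mathsf{hom}}
\newcommand{\ua}{{\uparrow}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\lens}[2]{\langle #1,#2\rangle}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Repletion and the Plotkin powerdomain via finite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the theorem of Battenfeld, Keimel
and Streicher which describes both the repletion of a domain with respect to
Heckmann's three element semilattice and the Plotkin powerdomain inside a
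double function space. Both descriptions are obtained by approximation with
finite sets, and no representation theorem for powerdomains is used. For the
repletion, the argument makes the original compactness hypothesis unnecessary
and covers all quasicontinuous dcpos.
\end{abstract}

\maketitle

\section*{Introduction}

Following E.~Moggi \cite{moggi}, one describes a computational effect by a
monad, and following G.~Plotkin and J.~Power \cite{pp}, one obtains the monad
from operations and laws. M.~Schr\"oder and A.~Simpson proposed to start
instead from a single algebra of observations. I.~Battenfeld, K.~Keimel and
T.~Streicher \cite{bks} worked out this proposal for dcpos, where it
associates with every dcpo $X$ an algebra called its \emph{repletion}.

Their main theorem \cite[Section~4.3]{bks} treats erratic nondeterminism,
observed in R.~Heckmann's three element semilattice $\A$. It has two parts. For
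compact continuous $X$, the repletion consists of the continuous semilattice
homomorphisms $\A^X\to\A$ preserving bottom and top. For continuous $X$, the
Plotkin powerdomain is the dcpo-subsemilattice of $\A^{\A^X}$ generated by the
point evaluations.

The only proof we know of is the original one. For the first part it splits
homomorphisms into angelic and demonic components and then appeals to the
universal properties of the Hoare and Smyth powerdomains, the latter being
identified by means of the Hofmann--Mislove theorem. For the second part it
translates the problem into the language of $\A$-valuations and quotes
Heckmann's representation theorem \cite[Theorem~6.1]{heckval}.

The proof below needs none of these results. In Section~\ref{sec:repletion} we
approximate every homomorphism $\A^X\to\A$ by functionals given by two finite
sets; on these, the required identity follows from one inequality in $\A$. In
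Section~\ref{sec:plotkin} we verify the universal property of the Plotkin
powerdomain by writing down the extension of a continuous map. All we take from
the literature is the standard basis of the Scott topology, recalled in
Section~\ref{sec:complete}.

Several ingredients are inherited. Proposition~\ref{prop:complete} is in
\cite{bks}, and so are the idea of exchanging arguments and the notion of a
formal lens. Lemma~\ref{lem:compare} isolates the inequality behind the
decomposition in \cite[Section~4.3.1]{bks}. Approximation by pairs of finite
sets is familiar from the sandwich powerdomain, see \cite{hecksecond}. The
relation $\prec$ of Section~\ref{sec:plotkin} is a functional form of the
Egli--Milner relation used in the classical construction of the Plotkin
powerdomain \cite[Section~6.2]{aj}. The passage from a subalgebra to the least
sub-dcpo containing it is a standard argument, see Keimel and Lawson \cite{kl}
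and \cite[Section~5]{keimel}. Our contribution is to combine these ideas so
that the powerdomain theory drops out; what we need of them is proved here.

\section{Complete algebras for erratic nondeterminism}\label{sec:complete}

Topological notions refer to the Scott topology. We write $Y^X$ for the dcpo of
continuous maps $X\to Y$, with order and directed suprema taken pointwise. A
\emph{sub-dcpo} is a subset closed under directed suprema.

An \emph{algebra} is a dcpo with a continuous binary operation $\uplus$, and a
\emph{homomorphism} is a continuous map preserving $\uplus$. The homomorphisms
$A\to B$ form a sub-dcpo $\Hom(A,B)$ of $B^A$. If $A$ and $B$ have bottom and
top, $\Hom_{0,1}(A,B)$ consists of the homomorphisms preserving both. A
\emph{dcpo-semilattice} is an algebra whose operation is associative,
commutative and idempotent. The \emph{Plotkin powerdomain} of $X$ is, by
definition, the free dcpo-semilattice over $X$.

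The dcpo-semilattice $\A$ is the chain $\bot<m<\top$ with $s\uplus s=s$ and
$s\uplus t=m$ for $s\neq t$. Thus
\begin{equation}\label{eq:A}
s\uplus t=\bot\iff s=t=\bot,\qquad\qquad s\uplus t=\top\iff s=t=\top .
\end{equation}
Powers of $\A$ carry the pointwise operation.

\begin{defi}[\cite{bks}]
A homomorphism $e\colon A\to B$ of algebras is \emph{$L$-equable}, for an
algebra $L$, if $h\mapsto h\circ e\colon\Hom(B,L)\to\Hom(A,L)$ is an order
isomorphism. The algebra $L$ is \emph{$\A$-complete} if all $\A$-equable
homomorphisms are $L$-equable.
\end{defi}

Fix a dcpo $X$ and let $\eta\colon X\to\A^{\A^X}$ be the continuous map given
by $\eta(x)(u)=u(x)$. We put
\begin{align*}
H&=\Hom_{0,1}(\A^X,\A),\\
P&=\text{the least dcpo-subsemilattice of $\A^{\A^X}$ containing $\eta(X)$}.
\end{align*}
Two homomorphisms on $P$ that agree on $\eta(X)$ are equal, because the set on
which they agree is a dcpo-subsemilattice. We shall prove the following.

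\begin{thm}\label{th:main}
Let $X$ be a continuous dcpo.
\begin{enumerate}
\item[(a)] $H$ is the $\A$-repletion of $X$, that is, the least $\A$-complete
dcpo-subsemilattice of $\A^{\A^X}$ containing $\eta(X)$.
\item[(b)] $\eta\colon X\to P$ is the free dcpo-semilattice over $X$. Hence $P$
is the Plotkin powerdomain of $X$.
\end{enumerate}
Part {\rm(a)} holds more generally for every quasicontinuous dcpo $X$.
\end{thm}

This is the main theorem of \cite{bks}, where (a) is stated for compact
continuous $X$.

\medskip\noindent{\bf Conventions.}
For a map $f$ from $X$ to a semilattice and a nonempty finite set
$F=\{x_1,\dots,x_n\}$, we write
\[ f[F]=f(x_1)\uplus\dots\uplus f(x_n). \]
For $u\in\A^X$ we have $\eta[F](u)=u[F]$. By \eqref{eq:A}, this value is $\bot$
iff $u=\bot$ on $F$, and it is $\top$ iff $u=\top$ on $F$.

For open $U\subseteq X$, the function $\chi_U\in\A^X$ is $\top$ on $U$ and
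$\bot$ elsewhere. For finite $G\subseteq X$, we denote the interior of $\ua G$
by $G^\circ$, and we write $x^\circ$ for $\{x\}^\circ$. In a continuous dcpo
the sets $\{y\mid x\ll y\}$ are open \cite[Section~II-1]{dom}, so that $x\ll y$
implies $y\in x^\circ$. As every $y$ is the directed supremum of the $x\ll y$,
we get:
\begin{equation}\label{eq:basis}
\text{every open $U$ is the directed union of the $G^\circ$ with $G\subseteq U$ finite.}
\end{equation}
Property \eqref{eq:basis} also holds in quasicontinuous dcpos
\cite[Proposition~III-3.6]{dom}. It is the only property of $X$ used for (a).

\begin{prop}\label{prop:complete}
For every dcpo $X$, the set $H$ is an $\A$-complete dcpo-subsemilattice of
$\A^{\A^X}$ containing $P$.
\end{prop}

\begin{proof}
Let $A$ be any algebra. Since $\A$ is a semilattice, $\Hom(A,\A)$ is closed
under the pointwise operation and contains the constant maps $\bot$ and $\top$,
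which are its bottom and top. Within $\Hom(\A^X,\A)$, the conditions
$\phi(\bot)=\bot$ and $\phi(\top)=\top$ are stable under $\uplus$ and directed
suprema, and every $\eta(x)$ satisfies them. So $H$ is a dcpo-subsemilattice
containing $P$.

Exchanging arguments gives an order isomorphism
\[ \Hom(A,H)\;\cong\;\Hom_{0,1}\bigl(\A^X,\Hom(A,\A)\bigr). \]
Indeed, both sides describe the maps $k\colon A\times\A^X\to\A$ that are
homomorphisms in each variable separately and satisfy $k(a,\bot)=\bot$ and
$k(a,\top)=\top$. For a homomorphism $e\colon A\to B$, precomposition with $e$
on the left corresponds on the right to postcomposition with the map
$h\mapsto h\circ e\colon\Hom(B,\A)\to\Hom(A,\A)$. This map preserves $\uplus$.
If $e$ is $\A$-equable, it is therefore an isomorphism of dcpo-semilattices
with bottom and top, and so $e$ is $H$-equable.
\end{proof}

\section{The $\A$-repletion of a quasicontinuous dcpo}\label{sec:repletion}

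Throughout this section $X$ satisfies \eqref{eq:basis}. Our goal is to show
that every homomorphism $H\to\A$ is evaluation at some $u\in\A^X$.

\subsection{A comparison lemma}
We shall apply the next lemma twice, first to homomorphisms $\A^X\to\A$ and
then to homomorphisms $H\to\A$.

\begin{lem}\label{lem:compare}
Let $S$ be a subsemilattice of the algebra of all functions from some set to
$\A$, and let $h\colon S\to\A$ preserve the order and $\uplus$. Let
$c\in\{\bot,\top\}$. If $a,b\in S$ take the value $c$ at the same arguments,
then $h(a)=c$ iff $h(b)=c$.
\end{lem}

\begin{proof}
Let $c=\bot$. Then $a\uplus b\leq b$: where $b$ is $\bot$, so is $a$, and
elsewhere $b\geq m$ while $a\uplus b$ equals $b$ or $m$. Thus $h(b)=\bot$
implies $h(a)\uplus h(b)=\bot$, whence $h(a)=\bot$. The converse follows by
symmetry. For $c=\top$, reverse the order.
\end{proof}

\subsection{Finite formal lenses}
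For finite sets $F,G\subseteq X$ with $F\cap G\neq\emptyset$ and $u\in\A^X$,
define
\[
\lens FG(u)=\begin{cases}\bot&\text{if $u=\bot$ on $F$,}\\
\top&\text{if $u=\top$ on $G$,}\\ m&\text{otherwise.}\end{cases}
\]
The first two cases exclude each other because $F$ meets $G$. The map
$\lens FG$ is continuous, since the conditions ``$u\neq\bot$ somewhere on $F$''
and ``$u=\top$ on $G$'' define open subsets of $\A^X$. It preserves bottom and
top, and it preserves $\uplus$ by \eqref{eq:A}. Hence $\lens FG\in H$. The
definition also gives
\begin{equation}\label{eq:mono}
\lens FG\leq\lens{F'}{G'}\qquad\text{whenever $F\subseteq F'$ and $G'\subseteq\ua G$.}
\end{equation}

\begin{lem}\label{lem:approx}
Every $\phi\in H$ is a directed supremum of elements of the form $\lens FG$.
\end{lem}

\begin{proof}
Let $\cV$ be the set of open $U$ with $\phi(\chi_U)=\bot$. It contains
$\emptyset$. It is closed under binary unions by Lemma~\ref{lem:compare}, as
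$\chi_{U\cup U'}$ and $\chi_U\uplus\chi_{U'}$ are $\bot$ at the same points.
Since $\phi$ is continuous, $\cV$ consists of the open subsets of
$\bigcup\cV$. Put $C=X\setminus\bigcup\cV$, a lower set. Comparing $u\in\A^X$
with $\chi_U$ for $U=\{x\mid u(x)\neq\bot\}$, Lemma~\ref{lem:compare} gives
\begin{equation}\label{eq:bot}
\phi(u)=\bot\iff u=\bot\text{ on }C .
\end{equation}

Let $\cG$ be the set of finite $G$ with $\phi(\chi_{G^\circ})=\top$. Now compare
$u$ with $\chi_U$ for $U=\{x\mid u(x)=\top\}$. By Lemma~\ref{lem:compare},
$\phi(u)=\top$ iff $\phi(\chi_U)=\top$. By \eqref{eq:basis} and continuity,
this holds iff $U$ contains a member of $\cG$. Thus
\begin{equation}\label{eq:top}
\phi(u)=\top\iff u=\top\text{ on some }G\in\cG .
\end{equation}
In particular $\cG\neq\emptyset$. Each $G\in\cG$ meets $C$: by \eqref{eq:bot}
the set $G^\circ\subseteq\ua G$ meets $C$, and $C$ is a lower set.

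Consider the family of all $\lens FG$ with $F\subseteq C$ finite, $G\in\cG$ and
$F\cap G\neq\emptyset$. For every finite $F\subseteq C$ and every $G\in\cG$, it
contains $\lens{F\cup(G\cap C)}{G}$. So it is nonempty, every point of $C$
occurs in some first component, and every member of $\cG$ occurs as a second
component.

The family is directed. Given two members $\lens{F_1}{G_1}$ and
$\lens{F_2}{G_2}$, we have $\phi(\chi_{G_1^\circ}\uplus\chi_{G_2^\circ})=\top$.
By \eqref{eq:top} there is $G\in\cG$ with $G\subseteq G_1^\circ\cap G_2^\circ$,
and by \eqref{eq:mono} the member $\lens{F_1\cup F_2\cup(G\cap C)}{G}$ lies
above both.

The supremum of the family is $\bot$ at $u$ iff $u=\bot$ on $C$, and it is
$\top$ at $u$ iff $u=\top$ on some $G\in\cG$. By \eqref{eq:bot} and
\eqref{eq:top} it equals $\phi$.
\end{proof}

\subsection{Homomorphisms are evaluations}

\begin{prop}\label{prop:eval}
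Every homomorphism $\Phi\colon H\to\A$ satisfies
\[ \Phi(\phi)=\phi(\Phi\circ\eta)\qquad\text{for all }\phi\in H. \]
\end{prop}

\begin{proof}
Put $u=\Phi\circ\eta$. Both sides are continuous in $\phi$, so by
Lemma~\ref{lem:approx} we may assume $\phi=\lens FG$. Then $\phi$ is $\bot$ at
the same arguments as $\eta[F]$, and $\top$ at the same arguments as $\eta[G]$.
Since $\Phi(\eta[F])=u[F]$ and $\Phi(\eta[G])=u[G]$, Lemma~\ref{lem:compare}
applied to $\Phi$ yields
\begin{align*}
\Phi(\phi)=\bot&\iff u[F]=\bot\iff\phi(u)=\bot,\\
\Phi(\phi)=\top&\iff u[G]=\top\iff\phi(u)=\top .
\end{align*}
Hence $\Phi(\phi)=\phi(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}\,{\rm(a)}]
In view of Proposition~\ref{prop:complete}, it remains to show that $H$ is
contained in every $\A$-complete dcpo-subsemilattice $L$ of $\A^{\A^X}$ with
$\eta(X)\subseteq L$.

The inclusion $P\to H$ is $\A$-equable. Indeed, for $h\in\Hom(P,\A)$ the
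formula $\wh h(\phi)=\phi(h\circ\eta)$ defines a homomorphism $H\to\A$ that
agrees with $h$ on $\eta(X)$ and hence on $P$. It is the only such extension by
Proposition~\ref{prop:eval}, and it depends monotonically on $h$.

As $L$ is $\A$-complete, the inclusion $P\to L$ therefore extends to a
homomorphism $g\colon H\to L$. For $u\in\A^X$, the homomorphism
$\phi\mapsto g(\phi)(u)$ sends $\eta(x)$ to $u(x)$, so $g(\phi)(u)=\phi(u)$ by
Proposition~\ref{prop:eval}. Thus $\phi=g(\phi)\in L$ for every $\phi\in H$.
\end{proof}

\begin{rem}
In \cite{bks} there is also a notion of \emph{weak} completeness. It is tested
on continuous maps $e\colon Y\to B$ from a dcpo to an algebra, where
$L$-equable means that $h\mapsto h\circ e\colon\Hom(B,L)\to L^Y$ is an order
isomorphism. Part (a) holds for this notion too. In the proof of
Proposition~\ref{prop:complete}, replace $\Hom(A,H)$ and $\Hom(A,\A)$ by $H^Y$
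and $\A^Y$. In the last proof, replace the inclusion $P\to H$ by
$\eta\colon X\to H$, which is $\A$-equable with extension operator
$u\mapsto(\phi\mapsto\phi(u))$ by Proposition~\ref{prop:eval}.
\end{rem}

\section{The Plotkin powerdomain of a continuous dcpo}\label{sec:plotkin}

Now let $X$ be continuous, and fix a continuous map $f$ from $X$ to a
dcpo-semilattice $B$. We have to find a homomorphism $\wt f\colon P\to B$ with
$\wt f\circ\eta=f$; we already know that there is at most one.

For a nonempty finite set $F\subseteq X$ and $\phi\in\A^{\A^X}$, write
\[
F\prec\phi\quad\text{iff}\quad \phi(\chi_{F^\circ})=\top\ \text{ and }\
\phi(\chi_{x^\circ})\neq\bot\text{ for all }x\in F .
\]
For fixed $F$, this is a finite conjunction of open conditions on $\phi$, so
$\{\phi\mid F\prec\phi\}$ is open. We define
\begin{equation}\label{eq:ext}
\wt f(\phi)=\bigvee\{f[F]\mid F\prec\phi\}
\end{equation}
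whenever this least upper bound exists in $B$. We do not require the set to be
directed.

\begin{lem}\label{lem:finite}
For every nonempty finite $G\subseteq X$, the value $\wt f(\eta[G])$ is defined
and equals $f[G]$.
\end{lem}

\begin{proof}
The relation $F\prec\eta[G]$ says that $G\subseteq F^\circ$ and that $x^\circ$
meets $G$ for each $x\in F$. If it holds, the set
$R=\{(x,y)\in F\times G\mid x\leq y\}$ projects onto $F$ and onto $G$. The
semilattice laws and monotonicity then give
\[ f[F]=\biguplus_{(x,y)\in R}f(x)\;\leq\;\biguplus_{(x,y)\in R}f(y)=f[G]. \]
So $f[G]$ is an upper bound. Let $G=\{y_1,\dots,y_n\}$. Any choice of
$x_i\ll y_i$ gives $\{x_1,\dots,x_n\}\prec\eta[G]$. By continuity of $f$ and
$\uplus$, the corresponding elements $f(x_1)\uplus\dots\uplus f(x_n)$ already
have supremum $f[G]$.
\end{proof}

\begin{lem}\label{lem:cont}
The domain of $\wt f$ is a sub-dcpo of $\A^{\A^X}$, and $\wt f$ is continuous
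on it.
\end{lem}

\begin{proof}
The set in \eqref{eq:ext} grows with $\phi$, so $\wt f$ is monotone. Let $\phi$
be the supremum of a directed family $(\phi_i)$ in the domain of $\wt f$. By
openness, $F\prec\phi$ iff $F\prec\phi_i$ for some $i$. Hence the upper bounds
of $\{f[F]\mid F\prec\phi\}$ are exactly the upper bounds of the directed
family $(\wt f(\phi_i))$. Thus $\wt f(\phi)$ is defined and equals
$\bigvee_i\wt f(\phi_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}\,{\rm(b)}]
Let $S$ be the set of all $\eta[G]$ with $G$ nonempty and finite, and let
$\overline S\subseteq P$ be the least sub-dcpo containing $S$. By the two
lemmas, $\wt f$ is defined and continuous on $\overline S$, and
$\wt f\circ\eta=f$. Call a pair $(\phi,\psi)$ of elements of $\overline S$
\emph{good} if
\[
\phi\uplus\psi\in\overline S\qquad\text{and}\qquad
\wt f(\phi\uplus\psi)=\wt f(\phi)\uplus\wt f(\psi).
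\]
Pairs in $S\times S$ are good by Lemma~\ref{lem:finite}, because
$\eta[G]\uplus\eta[G']=\eta[G\cup G']$ and $f[G]\uplus f[G']=f[G\cup G']$. If
one coordinate is fixed, the values of the other that give a good pair form a
sub-dcpo, by continuity of $\uplus$ and $\wt f$. Hence all pairs in
$S\times\overline S$ are good, and then so are all pairs in
$\overline S\times\overline S$.

It follows that $\overline S$ is a dcpo-subsemilattice, so that
$\overline S=P$, and that $\wt f\colon P\to B$ is a homomorphism.
\end{proof}

\section{Final remarks}

\subsection*{Compactness}
In \cite{bks}, compactness of $X$ provides a least element of the Smyth
powerdomain, which is needed to embed the angelic component into $H$.
Proposition~\ref{prop:eval} compares $\lens FG$ directly with $\eta[F]$ and
$\eta[G]$, which always lie in $H$. This is why the hypothesis disappears.

\subsection*{Internal freeness}
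Formula \eqref{eq:ext} is monotone in $f$. So for continuous $X$ and every
dcpo-semilattice $B$, the bijection $\Hom(P,B)\cong B^X$ is an isomorphism of
dcpos. In the terminology of \cite{bks}, the Plotkin powerdomain is internally
free.

\subsection*{Limitations}
Lemma~\ref{lem:finite} approximates each point by single points, which is more
than \eqref{eq:basis} provides. We therefore make no claim about part (b) for
quasicontinuous dcpos, nor about part (a) for arbitrary dcpos. We have also not
reproved Heckmann's intrinsic description of the elements of $P$ as
$\A$-valuations \cite{heckval}. It is not part of Theorem~\ref{th:main}, and
the argument of Section~\ref{sec:plotkin} shows that the theorem does not
depend on it.

\end{document}
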